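\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_3}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Spec}{\mathrm{Sp}}
\newcommand{\DgSp}{\mathrm{DgSp}}
\newcommand{\cH}{\check{H}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Jump Inversion and Degree Spectra of Polish Spaces}
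\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every low Polish space is homeomorphic to a computable one. More generally, whether a Turing degree presents a given Polish space up to homeomorphism depends only on its jump. No compactness, perfectness or dimension hypothesis is needed. For a perfect compact space, a degree computes a Polish presentation exactly when its jump computes a compact presentation. As consequences, the cone-avoidance theorem of Hoyrup, Kihara and Selivanov holds for all Polish spaces, and every compact left-c.e.\ Polish space has a computable copy, which answers a question of Ng.

We also prove that the degree spectrum of any countable structure is the compact degree spectrum of a continuum. Hence some continuum is presentable in precisely the non-low degrees, and lowness is the optimal hypothesis. Finally, there is a continuum whose spectra are not spectra of countable structures.

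\medskip
\noindent{\bf Keywords}: computable Polish space, degree spectrum, low degree, jump inversion, \v{C}ech cohomology ring
\end{abstract}

\tableofcontents

\section{Introduction}

How much of an oracle can be detected by the topology of a space? A \emph{Polish presentation} of a space $X$ consists of a compatible complete metric $d$ and a dense sequence $(s_i)_{i\in\N}$. It is $\x$-computable if the Turing degree $\x$ computes the numbers $d(s_i,s_j)$ uniformly. When $X$ is compact, a \emph{compact presentation} also lists the finite covers of $X$ by rational balls. The degrees computing such presentations form the \emph{Polish degree spectrum} $\Spec(X)$ and the \emph{compact degree spectrum} $\Spec_c(X)$.

Hoyrup, Kihara and Selivanov \cite{HKS} built, for each degree $\d$ and each $n\geq1$, a compact space $X$ with
\begin{equation}\label{eq_hks}
\Spec_c(X)=\{\x:\d\leq\x^{(n)}\},\qquad \Spec(X)=\{\x:\d\leq\x^{(n+1)}\}.
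\end{equation}
They deduced that some space has a low$_3$ Polish presentation and no computable one. Related results are in \cite{HTMN20,Mel21,LMN23,DM23}. In particular, Melnikov \cite{Mel21} proved that, for a prime $q$, a $q$-divisible torsion-free abelian group has a $\zero'$-computable copy if and only if its Pontryagin dual has a computable Polish presentation. He obtained in this way a space presentable in exactly the non-low$_2$ degrees. Relativized and applied to subgroups of $\mathbb{Q}$, his theorem also gives the Polish spectra $\{\x:\d\leq\x'\}$, and so low$_2$ spaces without computable copies. These constructions leave one level undecided.

\begin{question}\label{q_low}
Is every Polish space with a low presentation homeomorphic to a computable Polish space?
\end{question}

For zero-dimensional compact spaces the answer is positive \cite{HTMN20,HKS}, through Stone duality and the theorems on Boolean algebras of Downey and Jockusch \cite{DJ94} and Knight and Stob \cite{KS00}. Our main result is a positive answer for all Polish spaces. In fact we characterize the $\d$-computably presentable spaces by a condition that mentions only $\d'$ (Theorem \ref{thm_main}). Thus
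\[
\d\in\Spec(X)\ \text{ and }\ \d'\leq\e'\quad\Longrightarrow\quad\e\in\Spec(X).
\]

This strengthens two theorems of \cite{HKS}. The first is cone avoidance, proved there for compact spaces; we obtain it for all Polish spaces (Corollary \ref{cor_cone}). The second turns a $\zero'$-computable compact presentation of a perfect space into a low Polish presentation. We obtain a computable one, and $\Spec(X)=\{\x:\x'\in\Spec_c(X)\}$ for every perfect compact $X$ (Corollary \ref{cor_compact}). So the shift by one jump that appears in \eqref{eq_hks} and in Melnikov's theorem holds for all perfect compact spaces.

Melnikov and Ng \cite{MN23} showed that left-c.e.\ Stone spaces have computable copies, and Ng asked whether this is true of all compact left-c.e.\ spaces \cite[Problem 26]{Open25}. It is (Corollary \ref{cor_leftce}).

We then turn to the sets of degrees that do occur. The compact spectra in \eqref{eq_hks} are spectra of countable structures, which suggests a more general problem.

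\begin{question}\label{q_univ}
How do the degree spectra of spaces compare with those of countable structures?
\end{question}

We show that for every countable structure $G$, with degree spectrum $\DgSp(G)$, there is a continuum $X_G$ such that
\[
\Spec_c(X_G)=\DgSp(G),\qquad\Spec(X_G)=\{\x:\x'\in\DgSp(G)\}
\]
(Theorem \ref{thm_univ}). This contains \eqref{eq_hks}. It also realizes the non-computable degrees as a compact spectrum and the non-low degrees as a Polish spectrum. The proof builds on the effective treatment of \v{C}ech cohomology in \cite{Mel21,LMN23,DM23}, to which we add the cup product. The converse fails: some continuum has spectra that come from no countable structure (Theorem \ref{thm_strict}).

Section \ref{sec_prelim} collects background material. Section \ref{sec_jump} proves the jump inversion theorem and its consequences. Sections \ref{sec_univ} and \ref{sec_strict} give the two halves of the answer to Question \ref{q_univ}.

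\section{Preliminaries}\label{sec_prelim}

All Polish spaces are non-empty. A continuum is a connected compact Polish space. The degree spectrum $\DgSp(G)$ of a countable structure $G$ is the set of degrees computing a copy of $G$. Every such set is the spectrum of a graph on $\N$ (see \cite{HKSS02}), so we only consider graphs.

\subsection{Subsets of the Hilbert cube}

Let $Q=[0,1]^\N$, with its usual computable metric. We write $x\res m$ for the first $m$ coordinates of $x$. A \emph{rational open set} is a finite union of rational balls. A compact set $K\subseteq Q$ is \emph{$\d$-computably overt} if it has a dense $\d$-computable sequence. It is \emph{$\d$-computably compact} if $\d$ computes, given $n$, a finite set of rational points within Hausdorff distance $2^{-n}$ of $K$. The $\Sigma^0_1(\d)$, $\Pi^0_1(\d)$ and $\Pi^0_2(\d)$ subsets of $K$ are the traces on $K$ of the corresponding subsets of $Q$. The set of non-isolated points of $K$ is denoted by $K'$.

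\begin{fact}[{\cite[Lemma 2.1, Proposition 2.2, Lemma 3.1]{HKS}}]\label{fact_hks}
A compact space has a $\d$-computable compact presentation if and only if it has a $\d$-computably compact copy in $Q$. If a compact set $K\subseteq Q$ is $\d$-computably overt, then $K$ is $\d'$-computably compact and $K'$ is $\Pi^0_1(\d')$.
\end{fact}

We use the following standard properties of a computably compact set $K$; see \cite{DM23,HKS}. They are uniform and they relativize.
\begin{itemize}
\item If $g$ is a computable map on $K$, $F\subseteq K$ is $\Pi^0_1$ and $V$ is effectively open, then the conditions $g(F)\subseteq V$ and $g(K)\cap V\neq\emptyset$ are c.e.
\item A computable injection $K\to Q$ has a computably compact image and a computable inverse.
\item A \emph{code} of a clopen set $C\subseteq K$ is a pair $(V,W)$ of rational open sets with $K\cap V=C$ and $K\cap W=K\setminus C$. A code can be found from $\Sigma^0_1$ indices of $C$ and $K\setminus C$. The clopen sets can be enumerated by codes, with computable Boolean operations and decidable emptiness, and the non-empty ones are computably compact.
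\end{itemize}

\subsection{Non-compact spaces}

The next lemma is the folklore effective form of Alexandrov's theorem.

\begin{lemma}\label{lem_alex}
A space $X$ has a $\d$-computable Polish presentation if and only if it is homeomorphic to a dense $\Pi^0_2(\d)$ subset of a $\d$-computably overt compact set $K\subseteq Q$.
\end{lemma}
\begin{proof}
Given a presentation, embed $X$ in $Q$ by $\iota(x)=(\min(1,d(x,s_i)))_i$ and let $K$ be the closure of $\iota(X)$. The sequence $(\iota(s_j))_j$ is dense in $K$. If $\iota(x_k)\to y$ and $\inf_iy_i=0$, then $(x_k)$ is Cauchy, so $y\in\iota(X)$. Hence $\iota(X)=\{y\in K:\inf_iy_i=0\}$, which is $\Pi^0_2$ in $K$.

Conversely, let $X=K\cap\bigcap_nO_n$ with $O_n\subseteq Q$ uniformly $\Sigma^0_1(\d)$. Write $O_n=\{u_n>0\}$ with $u_n:Q\to[0,1]$ uniformly $\d$-computable. Then
\[
d(x,y)+\sum_n2^{-n}\min\bigl(1,|1/u_n(x)-1/u_n(y)|\bigr)
\]
is a compatible complete metric on $X$. Inside any rational ball meeting $K$, density of $X$ lets $\d$ find a nested sequence of rational balls meeting $K$, the $n$th of which has radius $<2^{-n}$ and has its closure in $O_n$ and in the preceding ball. The limits form a dense $\d$-computable sequence in $X$.
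\end{proof}

\section{Jump inversion}\label{sec_jump}

\begin{theorem}\label{thm_main}
For a Polish space $X$ and a Turing degree $\d$, the following are equivalent:
\begin{enumerate}
\item $X$ has a $\d$-computable Polish presentation,
\item $X$ is homeomorphic to a dense $\Pi^0_2(\d')$ subset of a $\d'$-computably compact set $K\subseteq Q$ such that $K'$ is $\Pi^0_1(\d')$.
\end{enumerate}
\end{theorem}

The condition on $K'$ cannot be omitted, by \cite[Proposition 7.5]{HKS}. We begin with the consequences. The first holds because condition 2 is monotone in $\d'$.

\begin{corollary}\label{cor_low}
If $\d\in\Spec(X)$ and $\d'\leq\e'$, then $\e\in\Spec(X)$. In particular, every Polish space with a low presentation has a computable one.
\end{corollary}

\begin{corollary}\label{cor_compact}
A compact Polish space $X$ has a $\d$-computable Polish presentation if and only if it has a $\d'$-computably compact copy in which the set of isolated points is $\Sigma^0_1(\d')$. If $X$ is also perfect, then
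\[
\Spec(X)=\{\x:\x'\in\Spec_c(X)\}.
\]
\end{corollary}
\begin{proof}
The only dense compact subset of $K$ is $K$. Apply Theorem \ref{thm_main} and Fact \ref{fact_hks}.
\end{proof}

\begin{corollary}\label{cor_cone}
If $A\subseteq\N$ is not c.e., then every Polish space has a presentation relative to which $A$ is not c.e. Hence no Polish degree spectrum has a non-zero least element.
\end{corollary}
\begin{proof}
Let $\d\in\Spec(X)$ and let $D$ be a set of degree $\d'$. By Corollary \ref{cor_low}, it suffices to build $y:\N^2\to\{0,1\}$ such that $\lim_sy(n,s)=D(n)$ for all $n$ and $A$ is not c.e.\ in $y$. We use finite extensions. From step $e$ on, we only allow extensions whose new values at pairs $(n,s)$ with $n<e$ are equal to $D(n)$. The extensions allowed at step $e$ form a computable set. If one of them makes the $e$th machine enumerate a number outside $A$, take it. Otherwise the numbers they make it enumerate form a c.e., hence proper, subset of $A$. In both cases $W_e^y\neq A$. End the step by making $y$ defined at the $e$th pair.

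For the last assertion, note that a non-zero degree contains a non-c.e.\ set.
\end{proof}

A Polish presentation is \emph{left-c.e.} if the relation $d(s_i,s_j)>r$, with $r$ rational, is c.e.

\begin{corollary}\label{cor_leftce}
Every compact space with a left-c.e.\ Polish presentation has a computable Polish presentation.
\end{corollary}
\begin{proof}
The presentation is $\zero'$-computable. Finitely many closed balls $\overline B(s_i,r)$, with $r\geq0$ rational, cover $X$ if and only if they contain all the points $s_j$. This is a $\Pi^0_1$ condition, so $\zero'$ finds finite $2^{-n}$-nets and the presentation is $\zero'$-computably compact.

Consider the pairs $(i,q)$, with $q>0$ rational, for which there is a finite cover
\[
X=\overline B(s_i,0)\cup\bigcup_k\overline B(s_{j_k},r_k)\quad\text{with }d(s_i,s_{j_k})>r_k+q\text{ for all }k.
\]
They form a $\Sigma^0_2$ set. Each satisfies $B(s_i,q)=\{s_i\}$, and every isolated point arises in this way because its complement is compact. So the set of isolated points is $\Sigma^0_1(\zero')$. Transfer these properties to $Q$ by the embedding $\iota$ of Lemma \ref{lem_alex}, and apply Corollary \ref{cor_compact}.
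\end{proof}

Here is the idea of the proof of Theorem \ref{thm_main}. We enumerate points of $Q$ one block of coordinates at a time, following an approximation to $\d'$. When the approximation changes, some coordinates have been written on the basis of a wrong guess, but only for finitely many points. We interpolate these values by a continuous function of new coordinates. In the end we obtain the graph of a continuous function on $K$, and such a graph is homeomorphic to $K$. To make the interpolation possible, we first move $K$ so that its finite-dimensional projections have finite descriptions.

\subsection{Towers of boxes}

We give $\R^k$ the supremum norm and write $\pi_n(y)=y\res2n$. A \emph{box} is a product of non-empty bounded open intervals with rational endpoints. A \emph{region of rank $n$} is a non-empty finite union of boxes contained in $(0,1)^{2n}$. In rank $0$ the only box, and the only region, is the one-point space. For a region $U$ of positive rank, $U^+$ is the set of points of $U$ whose last coordinate is $>2/3$.

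\begin{definition}
A \emph{tower} is a finite or infinite sequence $U_0,U_1,\ldots$, where $U_n$ is a region of rank $n$ and
\begin{equation}\label{eq_tower}
\pi_{n-1}(U_n)=\pi_{n-1}(U_n^+)=U_{n-1}\qquad(n\geq1).
\end{equation}
\end{definition}

Condition \eqref{eq_tower} is decidable from the lists of boxes. It implies that each rational point of $U_{n-1}$ has infinitely many rational preimages in $U_n^+$.

The next result can be seen as an effective variant of Freudenthal's expansion of a compact space into polyhedra with surjective bonding maps \cite{Fre37}. It holds relative to any oracle.

\begin{proposition}\label{prop_tower}
Let $K\subseteq Q$ be perfect and computably compact, and let $O_0,O_1,\ldots$ be dense, uniformly $\Sigma^0_1$ subsets of $K$. There are a computable tower $(U_n)_{n\in\N}$ and a computable embedding $f:K\to Q$ such that for all $n\geq1$:
\begin{enumerate}
\item $\pi_n(f(K))$ is the closure of $U_n$,
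\item if $x\in K\setminus O_n$, then the last coordinate of $\pi_n(f(x))$ is $\leq2/3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\epsilon_n=2^{-n-2}$. Fix a computable $e:\N\to\N$ taking each value infinitely often, and put $h_n(x)=(1+x_{e(n)})/3$. We construct finite families $\C_n$ of boxes in $(0,1)^{2n}$, of diameter $<\epsilon_n$ and with union $U_n$, and maps $\varphi_n:K\to\R^{2n}$ given by rational polynomials in finitely many coordinates. Rank $0$ is trivial. For $n\geq1$ we require \eqref{eq_tower} and:
\begin{itemize}
\item[(a)] $\varphi_n(K)$ is contained in $U_n$ and meets every box of $\C_n$,
\item[(b)] $\|\pi_{n-1}\varphi_n-\varphi_{n-1}\|<\epsilon_{n-1}$ on $K$,
\item[(c)] the next-to-last coordinate of $\varphi_n$ differs from $h_n$ by less than $\epsilon_n$ on $K$,
\item[(d)] the last coordinate of $\varphi_n$ is $<1/3$ on $K\setminus O_n$.
\end{itemize}
These conditions are c.e., so a search finds $(\C_n,\varphi_n)$ provided that it exists. They are also open in $\varphi_n$ for the uniform norm. By the Stone--Weierstrass theorem, it is enough to satisfy them with a continuous map $\psi$ in place of $\varphi_n$.

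Write each box of $\C_{n-1}$ as a finite union of boxes of diameter $<\epsilon_n$. List all these smaller boxes as $D_1,\ldots,D_k$, with $D_j\subseteq C_j\in\C_{n-1}$, and let $c_j$ be the center of $D_j$. The open set $O_n\cap\varphi_{n-1}^{-1}(C_j)$ is non-empty by (a) and density. It is therefore infinite, as $K$ is perfect. Choose pairwise distinct points $p_j$ in these sets. Choose continuous $\lambda_j:K\to[0,1]$ with $\lambda_j(p_j)=1$, whose supports are pairwise disjoint and lie in these sets. With $\lambda=\sum_j\lambda_j$, define
\[
\psi=\Bigl((1-\lambda)\varphi_{n-1}+\sum_j\lambda_jc_j,\quad h_n,\quad\frac14+\frac\lambda2\Bigr).
\]
Conditions (c) and (d) are clear. Since boxes are convex, $\pi_{n-1}\psi(x)$ and $\varphi_{n-1}(x)$ always lie in a common box of $\C_{n-1}$. This gives (b), and $\psi(K)\subseteq U_{n-1}\times(0,1)^2$. Cover $\psi(K)$ by finitely many boxes of the form $D_j\times J$, each meeting $\psi(K)$, where $J\subseteq(0,1)^2$ has diameter $<\epsilon_n$. Include, for each $j$, a box $D_j\times J$ containing $\psi(p_j)=(c_j,h_n(p_j),3/4)$. The resulting family $\C_n$ satisfies (a) and \eqref{eq_tower}.

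By (b), the formula $\pi_nf=\lim_m\pi_n\varphi_m$ defines a computable map $f:K\to Q$, and $\|\pi_nf-\varphi_n\|\leq2\epsilon_n$. Together with (d), this gives item 2. By (c), some coordinate of $f$ is within $3\epsilon_n$ of $h_n$. Since each function $x\mapsto(1+x_i)/3$ occurs as $h_n$ for arbitrarily large $n$, the map $f$ is injective.

For $m\geq n$ we have $\pi_n\varphi_m(K)\subseteq\pi_n(U_m)=U_n$, so $\pi_nf(K)$ lies in the closure of $U_n$. Conversely, any $y\in U_n$ lifts to a point of $U_m$, which by (a) is within $3\epsilon_m$ of $\pi_mf(K)$. Letting $m\to\infty$ gives $y\in\pi_nf(K)$, as this set is compact. This proves item 1.
\end{proof}

\subsection{Perfect spaces}

\begin{proposition}\label{prop_perfect}
Let $K\subseteq Q$ be perfect and $\d'$-computably compact, and let $X$ be a dense $\Pi^0_2(\d')$ subset of $K$. There is a $\d'$-computable embedding $H:K\to Q$ such that $H(K)$ is $\d$-computably overt and $H(X)$ is a $\Pi^0_2(\d)$ subset of $H(K)$.
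\end{proposition}
\begin{proof}
We take $\d=\zero$; the proof relativizes. Write $X=\bigcap_iO_i$, where $O_0\supseteq O_1\supseteq\cdots$ are uniformly $\Sigma^0_1(\zero')$ in $K$. Apply Proposition \ref{prop_tower} relative to $\zero'$, and replace $K$, $X$ and the $O_i$ by their images under $f$. We now have a $\zero'$-computable tower $(U_n)$ such that $\pi_n(K)$ is the closure of $U_n$ and, for $n\geq1$,
\begin{equation}\label{eq_low}
x\in K\setminus O_n\ \Longrightarrow\ \text{the last coordinate of $\pi_n(x)$ is }\leq2/3.
\end{equation}

Each $O_i$ is the trace of a $\zero'$-computable union of cylinders over boxes. Among the first $n$ of these cylinders, keep those that restrict only the first $2n$ coordinates. In this way $\zero'$ computes, for $i<n$, a finite union $G_{i,n}$ of boxes of $\R^{2n}$, possibly empty, such that for $x\in K$:
\begin{equation}\label{eq_G}
\begin{aligned}
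x\in O_i&\ \Longrightarrow\ \pi_n(x)\in G_{i,n}\text{ for all large }n,\\
x\notin O_i&\ \Longrightarrow\ \pi_n(x)\notin G_{i,n}\text{ for all }n>i.
\end{aligned}
\end{equation}
For $n\geq1$, let $\tau_n$ be the finite code of $(U_n,G_{0,n},\ldots,G_{n-1,n})$. The limit lemma gives a computable approximation with $\tau_n[s]=\tau_n$ for all large $s$. We may assume that $\tau_n[s]$ always codes a region of rank $n$ and $n$ finite unions of boxes of $\R^{2n}$.

\paragraph{The state of the construction.}
We build a computable sequence $(a_j)$ in $Q$, and we attach labels in $\N$ to some coordinates of $Q$. Between two stages, we have \emph{levels} $0,\ldots,r$ and finitely many \emph{markers}, as follows.
\begin{itemize}
\item Each level $n\geq1$ carries a guess for $\tau_n$. The guessed regions $\tilde U_n$ form, with the trivial region $\tilde U_0$, a finite tower.
\item Each level $n$ carries a number $m_n$ and an index of a computable map $\theta_n:[0,1]^{2n}\to[0,1]^{m_n}$. We have $0=m_0<\cdots<m_r$ and
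\[
\theta_n(y)\res m_{n-1}=\theta_{n-1}(\pi_{n-1}y)\qquad(1\leq n\leq r).
\]
\item Each marker $j$ has a rational position $y_j\in\tilde U_r$. The part of $a_j$ defined so far is $a_j\res m_r=\theta_r(y_j)$.
\end{itemize}
Initially $r=0$ and there are no markers.

\paragraph{Stage $s$.}
Let $n\geq1$ be least such that $n=r+1$ or the guess at level $n$ differs from $\tau_n[s]$. Let $\tau_n[s]$ code $(U,G_0,\ldots,G_{n-1})$. If $\tilde U_0,\ldots,\tilde U_{n-1},U$ is not a tower, do nothing. Otherwise the stage is \emph{active}. Put $M=m_r$ and do the following.
\begin{enumerate}
\item For the markers $j$, choose pairwise distinct rational points $z_j\in U^+$ with $\pi_{n-1}z_j=\pi_{n-1}y_j$. This is possible by \eqref{eq_tower}. Choose a rational $\delta>0$ such that the open balls of radius $\delta$ around the $z_j$ are pairwise disjoint and contained in $U^+$.
\item Let $v_j$ be the block of coordinates $m_{n-1},\ldots,M-1$ of $a_j$, which is empty if $n=r+1$. For $y\in[0,1]^{2n}$ and $i<n$, put
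\[
\eta(y)=\sum_j\max\Bigl(0,1-\frac{\|y-z_j\|}\delta\Bigr)v_j,\qquad
g_i(y)=\min\bigl(1,\mathrm{dist}(y,\R^{2n}\setminus G_i)\bigr).
\]
The map $\eta$ takes values in $[0,1]^{M-m_{n-1}}$, vanishes outside $U^+$, and sends $z_j$ to $v_j$.
\item Discard the levels $\geq n$. Create a new level $n$ with guess $\tau_n[s]$, with $m_n=M+3n$, and with
\[
\theta_n(y)=\bigl(\theta_{n-1}(\pi_{n-1}y),\ \eta(y),\ y,\ g_0(y),\ldots,g_{n-1}(y)\bigr).
\]
Give the label $i$ to the coordinate $M+2n+i$, which is the one occupied by $g_i$.
\item Move each marker $j$ to $z_j$ and set $a_j\res m_n=\theta_n(z_j)$. By steps 1 and 2, this agrees with the $M$ coordinates already defined.
\item For each $k\leq n$ and each $y\in\tilde U_k$ among the first $s$ points of a fixed enumeration of $\mathbb{Q}^{2k}$, add a marker $j$ at a rational point $y_j\in U$ with $\pi_ky_j=y$, and set $a_j\res m_n=\theta_n(y_j)$.
\end{enumerate}
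The properties of the state are preserved. The intervals $[M,M+3n)$ of successive active stages are consecutive and disjoint. So each coordinate is introduced at one stage only, and can be labelled only at that stage.

\paragraph{The levels stabilize.}
Suppose that from some stage on, the levels $1,\ldots,n-1$ carry $\tau_1,\ldots,\tau_{n-1}$ and are never discarded. Take a later stage after which the approximations to $\tau_1,\ldots,\tau_n$ are correct. If level $n$ does not already carry $\tau_n$, it is created with this guess at the next stage, because $U_0,\ldots,U_n$ is a tower. It is never discarded afterwards.

By induction, each level has a final version and it carries the true guess. In particular there are infinitely many active stages, and $(a_j)$ is a computable sequence in $Q$. From now on, $m_n$ and $\theta_n$ refer to the final versions. They can be found by $\zero'$, since never being discarded is a $\Pi^0_1$ condition. Define
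\[
H(x)\res m_n=\theta_n(\pi_nx)\qquad(x\in K,\ n\in\N).
\]
The map $H$ is $\zero'$-computable. It is injective because $\theta_n(y)$ contains $y$ as a block.

\paragraph{The sequence $(a_j)$ is dense in $H(K)$.}
Fix $j$ and $n$. Looking at a late stage, we see that $a_j\res m_n=\theta_n(y)$ for some $y\in U_n\subseteq\pi_n(K)$. So $a_j$ agrees with a point of $H(K)$ on its first $m_n$ coordinates. As $H(K)$ is closed, $a_j\in H(K)$.

By step 5, for every rational $y\in U_n$ there is $j$ with $a_j\res m_n=\theta_n(y)$. These points $y$ are dense in $\pi_n(K)$ and $\theta_n$ is continuous. Hence $(a_j)$ is dense in $H(K)$.

\paragraph{The set $H(X)$ is $\Pi^0_2$.}
We claim that, for $x\in K$ and $i\in\N$,
\[
x\in O_i\iff H(x)_p>0\text{ for infinitely many coordinates $p$ labelled }i.
\]
As the labelling is computable, this will complete the proof.

If $x\in O_i$, then by \eqref{eq_G} the function $g_i$ of the final level $n$ is positive at $\pi_nx$ for all large $n$. Suppose that $x\notin O_i$, and let $p\geq m_i$ have label $i$. Then $m_{n-1}\leq p<m_n$ for some $n>i$. Consider the stage that created the final level $n$, and its number $M$. If $p<M$, then $H(x)_p$ is a coordinate of $\eta(\pi_nx)$. This is zero by \eqref{eq_low}, because $x\notin O_n$. If $p\geq M$, then $p$ was labelled at this very stage, so $H(x)_p=g_i(\pi_nx)$. This is zero by \eqref{eq_G}.
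\end{proof}

\subsection{Isolated points}

We will replace the isolated points by short arcs, apply Proposition \ref{prop_perfect}, and then keep only finitely many points in each arc. The first lemma says that the homeomorphism type survives this operation. It is essentially due to Pe{\l}czy\'nski \cite{Pel65}, and plays the part that the Remmel--Vaught theorem plays in \cite{DJ94}.

\begin{lemma}\label{lem_match}
Let $(C_i)_{i\in\N}$ be pairwise disjoint clopen subsets of a compact metric space $L$, with diameters tending to $0$, and let $N=L\setminus\bigcup_iC_i$. Suppose that each of $S,T\subseteq\bigcup_iC_i$ meets every $C_i$ in a non-empty finite set. Then the identity of $N$ extends to a homeomorphism $N\cup S\to N\cup T$.
\end{lemma}
\begin{proof}
The sets $S$ and $T$ have the same set $\Lambda$ of accumulation points, and $\emptyset\neq\Lambda\subseteq N$. Enumerate them without repetitions as $(s_k)$ and $(t_k)$. By compactness, $d(s_k,\Lambda)$ and $d(t_k,\Lambda)$ tend to $0$. At step $k$, if $s_k$ is unmatched, match it with an unmatched $t\in T$ such that $d(s_k,t)<d(s_k,\Lambda)+2^{-k}$. Then do the same for $t_k$, with the roles exchanged.

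We obtain a bijection $S\to T$ that, for each $\epsilon>0$, moves only finitely many points by more than $\epsilon$. Its extension by the identity is therefore continuous at the points of $N$. The points of $S$ are isolated in $N\cup S$. So the extension is a continuous bijection between compact metric spaces.
\end{proof}

\begin{lemma}\label{lem_thin}
Let $L\subseteq Q$ be compact and $\d$-computably overt. Let $(C_i)_{i\in\N}$ be pairwise disjoint non-empty clopen subsets of $L$, with a $\d'$-computable sequence of codes. There is a $\d$-computably overt compact set $L_0\subseteq L$ that contains $L\setminus\bigcup_iC_i$ and meets every $C_i$ in a non-empty finite set.
\end{lemma}
\begin{proof}
Work relative to $\d$. Let $(a_j)$ be a dense computable sequence in $L$, let $(B_k)$ list the rational balls, and let $(V_i[s],W_i[s])$ be a computable approximation to the code $(V_i,W_i)$ of $C_i$. We enumerate as \emph{requests} the pairs $(k,B_k)$ and $(k,V_k[t])$, for all $k,t$. For each $k$ there are only finitely many distinct requests.

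Each request is served at most once. A pending request $(k,V)$ is served at a stage $s\geq k$ if $s$ steps of computation show that some $a_j$ with $j\leq s$ lies in $V\cap\bigcap_{i<k}W_i[s]$. We then select one such point. Let $L_0$ be the closure of the set of selected points.

A request $(k,V)$ such that $V$ meets $L\setminus\bigcup_{i<k}C_i$ is eventually served. So $L_0$ meets each $C_k$, and each ball that meets $L\setminus\bigcup_iC_i$. Fix $i$, and let $t>i$ be such that $W_i[s]=W_i$ for all $s\geq t$. No request with $k\geq t$ selects a point of $C_i$. Since $C_i$ is open in $L$, the set $L_0\cap C_i$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Condition 1 implies condition 2 by Lemma \ref{lem_alex} and Fact \ref{fact_hks}. Assume condition 2, with $X\subseteq K$. Being dense, $X$ contains all the isolated points of $K$.

Suppose first that there are finitely many of them. Then either $X$ is finite, or $K'$ is a perfect clopen subset of $K$. In the second case, Proposition \ref{prop_perfect} and Lemma \ref{lem_alex} give a $\d$-computable presentation of $X\cap K'$, to which we add finitely many isolated points.

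Suppose now that there are infinitely many. Using $\d'$, enumerate the clopen sets contained in the $\Sigma^0_1(\d')$ set $K\setminus K'$. They are finite and they cover $K\setminus K'$. Remove from the $k$th one the union of the earlier ones, and search for a partition of the rest into non-empty clopen sets of diameter $<2^{-k}$. This gives a partition $(A_i)_{i\in\N}$ of $K\setminus K'$ into non-empty finite clopen sets, with $\d'$-computable codes and with diameters tending to $0$.

In $[0,1]\times Q$, which we identify with $Q$, put
\[
C_i=[0,2^{-i}]\times A_i,\qquad K^*=(\{0\}\times K)\cup\bigcup_iC_i,\qquad X^*=K^*\cap([0,1]\times X).
\]
The set $K^*$ is perfect. It is $\d'$-computably compact, because omitting the $C_i$ with $i>n$ changes it by at most $2^{-n}$. The set $X^*$ is dense and $\Pi^0_2(\d')$ in $K^*$. Let $H:K^*\to Q$ be given by Proposition \ref{prop_perfect}, and let $L=H(K^*)$.

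The $C_i$ are clopen in $K^*$ and $H^{-1}$ is $\d'$-computable, so $\d'$ computes codes of the sets $H(C_i)$ in $L$. Apply Lemma \ref{lem_thin} to these sets to obtain $L_0$. Then $H^{-1}(L_0)$ consists of $\{0\}\times K'$ and a non-empty finite subset of each $C_i$. The same is true of $\{0\}\times K$. By Lemma \ref{lem_match}, there is a homeomorphism $H^{-1}(L_0)\to\{0\}\times K$ fixing $\{0\}\times K'$ pointwise.

Since $X^*$ contains every $C_i$, this homeomorphism maps $H^{-1}(L_0)\cap X^*$ onto $\{0\}\times X$. Hence $L_0\cap H(X^*)$ is homeomorphic to $X$ and dense in $L_0$. It is $\Pi^0_2(\d)$ in $L_0$, so Lemma \ref{lem_alex} gives condition 1.
\end{proof}

\section{Realizing the spectra of countable structures}\label{sec_univ}

\begin{theorem}\label{thm_univ}
For every countable structure $G$ there is a continuum $X_G$ such that
\[
\Spec_c(X_G)=\DgSp(G)\quad\text{and}\quad\Spec(X_G)=\{\x:\x'\in\DgSp(G)\}.
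\]
\end{theorem}

The sets $\{\x:\d\leq\x^{(n)}\}$ are spectra of structures for all $n\geq0$ (see \cite{GHK05}), so \eqref{eq_hks} is a special case. The theorem also shows that Corollary \ref{cor_low} cannot be improved.

\begin{corollary}
Let $\d,\e$ be Turing degrees. Every Polish space with a $\d$-computable presentation has an $\e$-computable one if and only if $\d'\leq\e'$.
\end{corollary}
\begin{proof}
One direction is Corollary \ref{cor_low}. For the other, which can also be derived from \cite{Mel21}, take $G$ with spectrum $\{\x:\d'\leq\x\}$.
\end{proof}

\begin{corollary}
The non-low degrees form the Polish spectrum of a continuum. The non-computable degrees form the compact spectrum of a continuum, but not the Polish spectrum of any Polish space.
\end{corollary}
\begin{proof}
Slaman \cite{Sla98} and Wehner \cite{Weh98} built a structure whose spectrum is the set of non-computable degrees. Relativizing to $\zero'$ gives a structure whose spectrum contains every degree $>\zero'$ but not $\zero'$. Apply Theorem \ref{thm_univ} to both. The negative assertion follows from Corollary \ref{cor_low}, since there are non-computable low degrees.
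\end{proof}

The difficulty in Theorem \ref{thm_univ} is that a compact presentation lets us enumerate equations between cohomology classes, but in general not inequations. We therefore arrange for the vertices, equality, adjacency and the negations of these two relations all to be defined by equations, with finitely many parameters.

\subsection{The cohomology ring}

Let $\cH^*$ denote \v{C}ech cohomology with coefficients in the three-element field $\FF$. For its continuity under inverse limits, strong excision for compact pairs, and the K\"unneth formula, see \cite{Spa66}.

\begin{lemma}\label{lem_ring}
Relative to a compact presentation of $X$, the elements of the graded ring $\cH^*(X)$ can be given finite names so that the names in each degree are c.e., the ring operations are computable on names, and equality is c.e.
\end{lemma}
\begin{proof}
The presentation computes the nerves $N_s$ of a refining sequence of finite open covers with mesh tending to $0$, together with simplicial refinement maps $N_{s+1}\to N_s$; see \cite{DM23}, or \cite[Lemma 2.5 and the proof of Corollary 4.2]{HKS}. The ring $\cH^*(X)$ is the direct limit of the finite rings $H^*(N_s;\FF)$. These rings and the maps between them can be computed. A name is a pair $(s,c)$ with $c\in H^*(N_s;\FF)$. Operations are performed at a common stage, and two names denote the same class if and only if their images agree at some stage.
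\end{proof}

\subsection{Encoding a graph in a continuum}

Let $G=(\N,E)$ be a graph. Let $R_1,R_2,R_3,R_4\subseteq\N^2$ be equality, its complement, $E$, and the complement of $E$. Fix a computable base point $*$ of the sphere $\Sph^2$, and let
\[
Z=(\Sph^2)^\N\times(\Sph^2)^\N.
\]
We define six closed subsets of $Z$:
\begin{align*}
Y_j&=\{(p,q):p_u=*\text{ or }q_v=*\text{, for all }(u,v)\in R_j\}\qquad(1\leq j\leq4),\\
Y_5&=\{(p,q):p\text{ is constant and }q_v=*\text{ for all }v\},\\
Y_6&=\{(p,q):q\text{ is constant and }p_u=*\text{ for all }u\}.
\end{align*}
The first four are instances of the familiar polyhedral product construction. Let $T$ be the wedge of six circles $T_1,\ldots,T_6$ at a point $w$, and put
\[
X_G=(Z\times\{w\})\cup\bigcup_{j=1}^6(Y_j\times T_j)\ \subseteq\ Z\times T.
\]
This is a continuum with more than one point, so it is perfect. A graph isomorphism induces a homeomorphism by permuting coordinates.

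For $j\leq4$, let $Y_j^n$ be the set of points of $Y_j$ with $p_u=q_u=*$ for all $u\geq n$. It is a finite union of coordinate subproducts of $(\Sph^2)^{2n}$, which can be listed using $E$. Replacing the coordinates of index $\geq n$ by $*$ retracts $Y_j$ onto $Y_j^n$, and moves points by $O(2^{-n})$ in the product metric. It follows that $X_G$ is computably compact relative to $E$. Moreover, $Y_j$ is the inverse limit of the $Y_j^n$, which are finite complexes with only even-dimensional cells. Hence $\cH^1(Y_j)=0$. This also holds for $Y_5$ and $Y_6$, which are $2$-spheres.

Let $a_u,b_v\in\cH^2(Z)$ be the pullbacks of a fixed generator of $\cH^2(\Sph^2)$ by the coordinates $p_u$ and $q_v$. By the K\"unneth formula and continuity,
\[
\cH^*(Z)=\FF[a_u,b_v:u,v\in\N]\big/(a_u^2,b_v^2:u,v\in\N).
\]
We identify $Z$ with the retract $Z\times\{w\}$ of $X_G$. The projection $X_G\to Z$ then makes $\cH^*(Z)$ a subring of $\cH^*(X_G)$. Let $t_j\in\cH^1(X_G)$ be the pullback of a class of $T$ that restricts to a generator on $T_j$ and to zero on the other circles.

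\begin{lemma}\label{lem_mark}
We have $\cH^2(X_G)=\cH^2(Z)$. For $c\in\cH^*(Z)$, the product $t_jc$ is zero if and only if $c$ restricts to zero on $Y_j$.
\end{lemma}
\begin{proof}
As $Z$ is a retract, $\cH^k(X_G)=\cH^k(Z)\oplus\cH^k(X_G,Z)$, where the second summand is the kernel of restriction to $Z$. The complement of $Z$ is the topological sum of the sets $Y_j\times(T_j\setminus\{w\})$. By strong excision, restriction gives the first isomorphism in
\[
\cH^k(X_G,Z)\cong\bigoplus_j\cH^k(Y_j\times T_j,Y_j\times\{w\})\cong\bigoplus_j\cH^{k-1}(Y_j).
\]
For $k=2$ this group is zero, which proves the first assertion.

Each summand in the middle injects into $\cH^k(Y_j\times T_j)$, because $Y_j\times\{w\}$ is a retract. So a class is zero as soon as it vanishes on $Z$ and on all the sets $Y_i\times T_i$. The class $t_jc$ vanishes on $Z$ and on $Y_i\times T_i$ for $i\neq j$, since $t_j$ does. On $Y_j\times T_j$ it is the cross product of $c|_{Y_j}$ with a generator of $\cH^1(T_j)$. This is zero exactly when $c|_{Y_j}=0$.
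\end{proof}

\begin{lemma}\label{lem_def}
For $c\in\cH^2(X_G)$, $u,v\in\N$ and $1\leq j\leq4$:
\begin{align*}
c\in\{a_0,a_1,\ldots\}&\iff c^2=0\text{ and }t_5(c-a_0)=0,\\
c\in\{b_0,b_1,\ldots\}&\iff c^2=0\text{ and }t_6(c-b_0)=0,\\
(u,v)\in R_j&\iff t_ja_ub_v=0.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem_mark}, $c$ is a finite sum $\sum\alpha_ua_u+\sum\beta_vb_v$. Since $2\neq0$ in $\FF$, we have $c^2=0$ exactly when at most one coefficient is non-zero. On $Y_5$, all the $a_u$ restrict to the same generator and all the $b_v$ restrict to zero. So $t_5(c-a_0)=0$ means $\sum\alpha_u=1$. This proves the first equivalence, and the second is symmetric.

If $(u,v)\in R_j$, then $(p,q)\mapsto(p_u,q_v)$ maps $Y_j$ into $\Sph^2\vee\Sph^2$, which has no cohomology in degree $4$. Thus $a_ub_v$ vanishes on $Y_j$. If $(u,v)\notin R_j$, then $Y_j$ contains the copy of $\Sph^2\times\Sph^2$ on which all coordinates other than $p_u,q_v$ equal $*$, and $a_ub_v$ is non-zero there. Lemma \ref{lem_mark} gives the third equivalence.
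\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_univ}]
We have seen that any copy of $G$ computes a compact presentation of $X_G$. Conversely, work relative to a compact presentation of $X_G$, and use the names from Lemma \ref{lem_ring}. Fix names of the eight classes $a_0,b_0,t_1,\ldots,t_6$. This is a finite amount of information.

By Lemma \ref{lem_def}, the set $\mathcal A$ of names of classes $a_u$ and the set $\mathcal B$ of names of classes $b_v$ are c.e. Write $|\nu|$ for the subscript of the class named by $\nu$. For $\nu\in\mathcal A$ and $\mu\in\mathcal B$, each relation $(|\nu|,|\mu|)\in R_j$ is c.e. These relations come in complementary pairs, so they are decidable on $\mathcal A\times\mathcal B$.

Given $\nu,\nu'\in\mathcal A$, search for $\mu\in\mathcal B$ with $|\mu|=|\nu'|$. We can then decide whether $|\nu|=|\nu'|$ and whether $(|\nu|,|\nu'|)\in E$. Enumerating $\mathcal A$ and keeping the first name of each class yields a copy of $G$. Hence $\Spec_c(X_G)=\DgSp(G)$. As $X_G$ is perfect, Corollary \ref{cor_compact} gives its Polish spectrum.
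\end{proof}

\section{Spectra beyond countable structures}\label{sec_strict}

In view of Theorems \ref{thm_main} and \ref{thm_univ}, one might expect the Polish spectra to be exactly the sets $\{\x:\x'\in\DgSp(G)\}$. This is false, already for continua.

\begin{theorem}\label{thm_strict}
There is a continuum $X$ such that, for every countable structure $G$,
\[
\Spec_c(X)\neq\DgSp(G),\quad\Spec(X)\neq\DgSp(G),\quad\Spec(X)\neq\{\x:\x'\in\DgSp(G)\}.
\]
\end{theorem}

Chang and Gao \cite{CG17}, extending a theorem of Zielinski \cite{Zie16}, proved that every orbit equivalence relation of a Borel action of a Polish group is Borel reducible to homeomorphism of continua. We apply this to the Banach space $c_0$, acting on $\R^\N$ by translation. We obtain a Borel map $\alpha\mapsto K_\alpha$ from $\R^\N$ to the continua in $Q$ such that
\[
K_\alpha\text{ is homeomorphic to }K_\beta\iff\alpha-\beta\in c_0.
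\]

Fix a countable transitive model $M$ of a sufficiently large finite fragment of ZFC, containing a Borel code for this map. A pair $(\alpha,g)\in\R^\N\times c_0$ is \emph{generic} if it lies in every dense open set coded in $M$, that is, if it is Cohen generic over $M$. Generic pairs form a comeager set, which is invariant under homeomorphisms coded in $M$. In particular, both $\alpha$ and $\alpha+g$ are then Cohen generic points of $\R^\N$.

The next lemma is an instance of Larson and Zapletal's characterization \cite{LZ20} of Hjorth's turbulence \cite{Hjo00}. We include the short proof for this action.

\begin{lemma}\label{lem_turb}
If $(\alpha,g)$ is generic, then $M[\alpha]\cap M[\alpha+g]=M$.
\end{lemma}
\begin{proof}
By induction on rank, it is enough to consider a set $S$ in the intersection such that $S\subseteq D$ for some $D\in M$. Take forcing names with $S=\sigma[\alpha]=\tau[\alpha+g]$. By the forcing theorem, $(\alpha,g)$ has a basic neighborhood $A\times B$, with $A$ convex, such that $\sigma[\beta]=\tau[\beta+h]$ for every generic $(\beta,h)\in A\times B$.

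Let $v$ be a finitely supported rational vector with $\alpha+v\in A$. Choose $N$ so large that $g-v/N\in B$, and put $\alpha_k=\alpha+kv/N$. For $k<N$, the pairs $(\alpha_k,g)$ and $(\alpha_{k+1},g-v/N)$ are generic, lie in $A\times B$, and have the same sum. Hence $\sigma[\alpha_k]=\sigma[\alpha_{k+1}]$, and so $\sigma[\alpha+v]=S$.

The points $\alpha+v$ are dense in $A$. Therefore $S$ is the set of $y\in D$ such that some condition contained in $A$ forces $y\in\sigma$. This set belongs to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_strict}]
The reals of $M$ compute only countably many presentations, and each coset of $c_0$ is meager in $\R^\N$. So there is a generic pair $(\alpha,g)$ such that no real of $M$ computes a Polish presentation of $X=K_\alpha$.

Suppose that one of the three equalities holds for a graph $G$. Since $K_{\alpha+g}$ is homeomorphic to $X$, each of $M[\alpha]$ and $M[\alpha+g]$ contains a real computing a compact presentation of $X$, and the jump of this real. Hence each contains a copy of $G$.

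We now use Scott sentences, in the spirit of \cite{KMS16}. The canonical Scott sentence $\phi$ of $G$ is a hereditarily countable set that depends only on the isomorphism type of $G$, and its construction is absolute for our models \cite[Chapter VII]{Bar75}. It thus belongs to both extensions, so $\phi\in M$ by Lemma \ref{lem_turb}. It is hereditarily countable in $M[\alpha]$, hence in $M$, because Cohen forcing preserves cardinals. Having a model on $\N$ is a $\Sigma^1_1$ property of a code of $\phi$. By absoluteness, $M$ contains such a model, which is a copy of $G$.

If $\x$ is the degree of this copy, then $\x$ and $\x'$ belong to $\DgSp(G)$. Each of the three equalities now gives $\x\in\Spec(X)$, contrary to the choice of $\alpha$.
\end{proof}

We do not have a purely degree-theoretic description of all Polish spectra. In particular, we do not know whether non-compact spaces contribute new ones.

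\begin{question}
Is the Polish degree spectrum of every Polish space also the Polish degree spectrum of a continuum?
\end{question}

\end{document}
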